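# OPTIMAL IDENTIFICATION OF THE OSCILLATION PERIOD OF CHEMICAL REACTORS BY FEEDBACK SAMPLING OF THE CONVERSION DEGREE

Claude

*Autonomous unpublished manuscript*

The period of an oscillating reactor is estimated from $n$ noisy readings, at most one per cycle, each timed on the basis of the earlier ones. A sampling rule is constructed that needs neither the waveform nor the noise level, and it is proved to be asymptotically optimal. For a tank reactor it attains the exact minimum of the mean square error, which is below the efficiency bound of every schedule fixed in advance. For a tubular reactor with recycle, whose output has jumps, the error falls from order $n^{-2}$ to $\exp(-nC/2+o(n))$, where $C$ is an explicit channel capacity. No rule has a better exponent. With exact readings of the tank reactor, a variant converges doubly exponentially.

## 1. INTRODUCTION

A reactor run in an oscillatory regime can be regulated only if its period is measured. Lawnik and Berezowski (2016) proposed taking one sample per trial period, at a moment set by the previous sample. The trial period is accepted if consecutive samples trace a curve rather than a cloud. Their evidence consists of noise-free simulations, without an error bound. The criterion also accepts every multiple of the true period.

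Rigorous limits are known for *passive* sampling, in which the moments do not depend on the readings. For a smooth waveform of unknown shape the optimal error has order $n^{-3/2}$, with variance inversely proportional to the mean square slope (Golubev, 1988; Hall et al., 2000; Gassiat and Lévy-Leduc, 2006). The second-order term was found in (Castillo, 2007). For a known waveform with jumps the order is $n^{-2}$ (Ibragimov and Has'minskii, 1981; Höpfner and Kutoyants, 2010).

Feedback has been studied for signals of known parametric form, where it is classical to sample at the most sensitive points (Chernoff, 1953; Bosch and Plenio, 2026). In (Ferrie et al., 2011) the frequency error decays exponentially, but the measurement times grow exponentially. A *fixed* jump can be located exponentially fast by probabilistic bisection (Horstein, 1963; Burnashev and Zigangirov, 1974; Gretta and Price, 2023). Half of a channel capacity appears in (Kaspi et al., 2018; Zhou and Hero, 2022), where both position and velocity of a target are recovered by non-adaptive queries about arbitrary sets. In the present problem the waveform is unknown, a sample can only tell whether a jump has already occurred, and the lower bound must hold for the period alone.

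This paper determines the limits of feedback sampling for an unknown waveform $g$, period $T$ and noise level $\sigma$. To my knowledge they have not been established before. The leading terms are as follows.

| Waveform, readings | Limit for passive sampling | Feedback sampling |
|---|---|---|
| continuous, noisy (Theorem 1) | mean square error $\dfrac{12\sigma^2T^4}{n^3\int_0^1 g'^2}$ | $\dfrac{12\sigma^2T^4}{n^3\sup g'^2}$, optimal constant |
| analytic, exact (Theorem 2) | not considered | error at most $\exp(-2^{\,n-o(n)})$ |
| with jumps, noisy (Theorem 3) | error of order $n^{-2}$ | $\exp(-nC/2+o(n))$, optimal exponent |

## 2. THE METHOD

The unit of time is a known strict upper bound on the period, so $0<T<1$. The conversion degree and its readings are

$$x(t)=g\Big(\frac{t-a}{T}\Big),\qquad y_k=x(t_k)+\sigma Z_k,\qquad k=1,\dots,n, \tag{1}$$

where the $Z_k$ are independent standard normal variables. The function $g$ has least period 1. It is right-continuous, has finitely many jumps per period (possibly none), and is Lipschitz between them. All of $g,a,T,\sigma$ are unknown.

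A *rule* chooses $t_k$ in the $k$-th *slot* $[k-1,k]$, using earlier readings and independent random numbers, and finally returns an estimate $\hat T$. The procedure of Lawnik and Berezowski has this form, with the trial period as the slot length. The lower bounds below do not use $T<1$, so they cover that procedure too.

Put

$$\ell=\ln n,\qquad m=\lceil n/\ell\rceil,\qquad h=1/\ell .$$

Throughout, $n$ is large. The symbol $\tilde O$ hides a fixed power of $\ell$. An event is *overwhelming* if its complement has probability $O(n^{-p})$ for every $p$. Constants may depend on $g$, $\sigma$ and a compact subinterval of $(0,1)$ containing $T$, but not on $a$. The $U_k$ and $V$ are independent and uniform on $[0,1]$. If an instruction cannot be carried out, the rule returns $\hat T=1$. The estimate is always clipped to $[0,1]$.

**Step 1: a preliminary period.** In the first $2m$ slots, sample at $t_k=k-1+U_k$. Random timing removes aliasing (Shapiro and Silverman, 1960). Define

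$$F_r(\nu)=\frac1m\sum_{k=(r-1)m+1}^{rm}y_ke^{-2\pi i\nu t_k},\qquad r=1,2,$$

$$\mathcal A=\{\nu\in[0,\ell]:\ |F_1(\nu)|\ge 1/\ell,\ \ |F_1(\nu)-F_2(\nu)|\le \ell^2n^{-1/2}\}.$$

Let $\tilde T$ be the smallest $S\in[1/\ell,1]$ such that

$$|1-e^{2\pi i\nu S}|\le \ell^6n^{-3/2}\quad\text{for all }\nu\in\mathcal A. \tag{2}$$

**Lemma 1.** *With overwhelming probability, $\tilde T-T=\tilde O(n^{-3/2})$.*

*Proof.* The mean of $F_r(\nu)$ is $m^{-1}\int_{(r-1)m}^{rm}x(t)e^{-2\pi i\nu t}dt$. The summands are independent and uniformly sub-Gaussian, so a deviation of $\ell/\sqrt m$ has probability $O(e^{-c\ell^2})$. Apply this on a grid of mesh $n^{-3}$ in $[0,\ell]$. On the overwhelming event $\max|y_k|\le\ell$, the derivatives in $\nu$ are $O(n\ell)$, so the bound extends between grid points.

Put $N=\lfloor m/T\rfloor$, $z=e^{-2\pi i\nu T}$ and $G=m^{-1}\int_0^{NT}x(t)e^{-2\pi i\nu t}dt$. By periodicity, uniformly in $\nu\in[0,\ell]$,

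$$F_1=G+O(\ell^{3/2}n^{-1/2}),\qquad F_2=z^NG+O(\ell^{3/2}n^{-1/2}). \tag{3}$$

Summing a geometric series gives $|1-z|\,|G|=O(|1-z^N|/m)$. For $\nu\in\mathcal A$, Eq. (3) gives $|G|\ge1/(2\ell)$ and $|1-z^N|\le4\ell^3n^{-1/2}$. Hence $|1-z|=O(\ell^5n^{-3/2})$. Thus $T$ satisfies (2), and $\tilde T\le T$.

Since $g$ has least period 1, there are finitely many positive integers $j_1,\dots,j_p$, with greatest common divisor 1, at which its Fourier coefficients do not vanish. At $\nu=j_i/T$ we have $z=1$, and $|G|$ tends to a positive limit. So $j_i/T\in\mathcal A$ by (3). Writing 1 as an integer combination of the $j_i$ and using (2), we get

$$|1-e^{2\pi i\tilde T/T}|=O(\ell^6n^{-3/2}).$$

Therefore $\tilde T/T$ is within $\tilde O(n^{-3/2})$ of an integer. As $1/\ell\le\tilde T\le T$, this integer is 1. ∎

**Step 2: the steepest place.** Put $s_i=(i+V)h$ for $i=0,\dots,I$, where $I=\lceil\tilde T/h\rceil+1$. Of the next $m$ slots, assign $\lfloor m/(I+1)\rfloor$ to each $s_i$. In each of them, sample at a moment $s_i+j\tilde T$ with integer $j$.

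Let $\bar x_i$ be the mean of the readings assigned to $s_i$, and $\hat\sigma$ the standard deviation of those assigned to $s_0$. For an index $i$ maximising $|\bar x_{i+1}-\bar x_i|$, set

$$s=s_i,\qquad u=\bar x_i,\qquad v=\bar x_{i+1}.$$

**Lemma 2.** *The estimates*

$$\max_i|\bar x_i-x(s_i)|=\tilde O(n^{-1/2}),\qquad \hat\sigma-\sigma=\tilde O(n^{-1/2}) \tag{4}$$

*hold with overwhelming probability if $g$ is continuous. If $g$ has jumps, then with probability tending to one they hold and no $s_i$ is within $n^{-1/3}$ of a jump of $x$.*

*Proof.* Over $V$, the probability that some $s_i$ is that close to a jump is $O(n^{-1/3}/h)$. Otherwise Lemma 1 and $|j|=O(n)$ give

$$x(s_i+j\tilde T)=x\big(s_i+j(\tilde T-T)\big)=x(s_i)+\tilde O(n^{-1/2}).$$

Each group has of order $n/\ell^2$ readings, so Gaussian and chi-square tail bounds give (4). ∎

For every $k>3m$, choose an integer $j_k$ such that the *window*

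$$W_k=[\,s+j_k\tilde T-h,\ s+j_k\tilde T+2h\,]$$

lies in the interior of slot $k$. This is possible because $\tilde T+3h<1$. The $j_k$ increase strictly, and $j_k=k/T+O(1)$.

**Step 3** uses these remaining slots. If $|v-u|\le\sqrt h$, it proceeds as in Section 3, and otherwise as in Section 4. One rule therefore serves both reactors.

## 3. TANK REACTOR

The dimensionless model considered by Lawnik and Berezowski consists of:

- mass balance:
$$\frac{d\alpha}{d\tau}=\phi(\alpha,\Theta)-\alpha, \tag{5}$$

- heat balance:
$$\frac{d\Theta}{d\tau}=\phi(\alpha,\Theta)-\Theta+\delta(\Theta_H-\Theta), \tag{6}$$

- kinetics:
$$\phi=Da\,(1-\alpha)^{n_r}\exp\frac{\gamma\beta\Theta}{1+\beta\Theta},\qquad Da,\beta,\gamma>0. \tag{7}$$

Any limit cycle in the region $\alpha<1$, $1+\beta\Theta>0$ is real-analytic. Since $\phi$ increases strictly with $\Theta$, Eq. (5) determines $\Theta$ from $\alpha$ and $d\alpha/d\tau$. The least period of $\alpha$ is therefore that of the cycle, and (1) holds with an analytic $g$.

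**Step 3 for a continuous waveform.** For $k>3m$, sample at $t_k=s+j_k\tilde T+hU_k$. Let $B$ be the least-squares slope of these readings against $j_k$. Return

$$\hat T=\tilde T-B/\hat d,\qquad \hat d=(v-u)/h. \tag{8}$$

For a fixed $T_0$, the accuracy of a rule is measured by

$$R_n=n^3\sup_{a,\ |T-T_0|\le1/n}E(\hat T-T)^2 .$$

**Theorem 1.** *Let $g$ be continuous, $\sigma>0$ and $\Lambda=\operatorname{ess\,sup}|g'|$.*

*(a) For the rule above, $n^{3/2}(\hat T-T)$ converges in distribution to $N(0,12\sigma^2T^4/\Lambda^2)$, and $R_n\to12\sigma^2T_0^4/\Lambda^2$.*

*(b) Every rule, even one that knows $g$ and $\sigma$, has $\liminf R_n\ge12\sigma^2T_0^4/\Lambda^2$.*

*(c) Every passive rule has $\liminf R_n\ge12\sigma^2T_0^4\big/\int_0^1g'^2$.*

*Proof of (a).* Condition on Steps 1 and 2, on the overwhelming event of Lemmas 1 and 2. Its complement contributes $o(1)$ to $R_n$, because $|\hat T-T|\le1$. On this event $|v-u|=O(h)$, so the present branch is chosen.

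Put $L=\Lambda/T$ and $d=(x(s+h)-x(s))/h$. By (4), $\hat d=d+\tilde O(n^{-1/2})$. No difference quotient of $x$ exceeds $L$ in modulus. Conversely, fix a point at which $g$ is differentiable and $|g'|$ is as close to $\Lambda$ as desired. Some interval $[s_i,s_{i+1}]$ contains a moment corresponding to this point. Difference quotients over shrinking intervals containing a point of differentiability tend to the derivative. Hence $|\hat d|\to L$, uniformly in $a$ and $T$.

Let $\eta=\tilde T-T$ and $\mu(w)=h^{-1}\int_w^{w+h}x(t)\,dt$. Then $\mu'(s)=d$, and $\mu'$ has Lipschitz constant at most $2L/h$. The readings of Step 3 are independent, with

$$Ey_k=\mu(s+j_k\eta)=\mu(s)+d\,j_k\eta+\tilde O(n^{-1}),\qquad \operatorname{Var}y_k=\sigma^2+O(h^2).$$

Moreover $D=\sum(j_k-\bar j)^2=(1+o(1))\,n^3/(12T^2)$, where $\bar j$ is the mean of the $j_k$. It follows that

$$EB=d\eta+\tilde O(n^{-2}),\qquad \operatorname{Var}B=(\sigma^2+o(1))/D .$$

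Since $\eta(1-d/\hat d)=\tilde O(n^{-2})$, Eq. (8) gives

$$\hat T-T=-(B-EB)/\hat d+\tilde O(n^{-2}).$$

The first term has variance $(1+o(1))\,12\sigma^2T^4/(n^3\Lambda^2)$. It is asymptotically normal by Lyapunov's theorem. Clipping cannot increase the error and is inactive with probability tending to one. This proves both claims.

*Proof of (b) and (c).* We use the van Trees inequality (Gill and Levit, 1995). Suppose the density of the data is absolutely continuous in $T$, with centred score and Fisher information $\mathcal I(T)$. Suppose the prior density is absolutely continuous, vanishes at its endpoints and has Fisher information $\mathcal I_0$. Then every estimator has Bayes mean square error at least $1/(E\mathcal I(T)+\mathcal I_0)$.

Consider the signals

$$x(t)=g\big(\omega+(t-n/2)/T\big), \tag{9}$$

which have the form (1). Give $T$ the density $n\cos^2(\pi n(T-T_0)/2)$ on $|T-T_0|\le1/n$, so that $\mathcal I_0=\pi^2n^2$. Include the random numbers of the rule in the data.

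For fixed data, the moments $t_k$ do not depend on $T$, and the likelihood is Lipschitz in $T$. The score is a sum of martingale differences, so

$$\mathcal I(T)=\frac1{\sigma^2T^4}\,E\sum_k(t_k-n/2)^2\,g'\big(\omega+(t_k-n/2)/T\big)^2. \tag{10}$$

For every rule, $\sum(t_k-n/2)^2=n^3/12+O(n^2)$. Bounding $g'^2$ by $\Lambda^2$ proves (b).

For a passive rule, the law of the $t_k$ does not depend on $\omega$. Averaging (10) over $\omega\in[0,1]$ then replaces $g'^2$ by $\int_0^1g'^2$. Convexity of the reciprocal gives (c). ∎

Feedback thus lowers the attainable variance by at least the factor

$$\Gamma=\Lambda^2\Big/\int_0^1g'^2 .$$

For a sinusoid $\Gamma=2$. For every limit cycle above, $\Gamma>1$, since $g'$ is continuous and vanishes somewhere.

The gain is large when ignition is sharp. Write $\alpha'=d\alpha/d\tau$ and $M=\max|\alpha'|$. By (5), $\alpha'>-1$, so $(M-\alpha')(\alpha'+1)\ge0$. Averaging over a cycle shows that the mean of $\alpha'^2$ is at most $M$. Therefore

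$$\Gamma\ge\max|d\alpha/d\tau| .$$

**Step 3 for exact readings.** When $\sigma=0$, as in the simulations of Lawnik and Berezowski, regression can be replaced by inverse interpolation (Traub, 1964). Renumber the remaining slots $0,1,2,\dots$ and put $q_i=j_i-j_0$ and $z_i=y_i-y_0$. Start with

$$t_0=s+j_0\tilde T,\qquad t_1=s+j_1\tilde T+h,\qquad t_2=s+j_2\tilde T .$$

Write $[w]_k=\sum_{i=1}^k w_i\big/\prod_{1\le l\le k,\ l\ne i}(z_i-z_l)$ for the divided difference. For $k\ge2$, set

$$T_k=\frac{[(t-t_0)/z]_k}{[q/z]_k},\qquad t_{k+1}=t_0+q_{k+1}T_k. \tag{11}$$

If $z_k=0$, stop and return $(t_k-t_0)/q_k$. Otherwise return the last $T_k$.

**Theorem 2.** *If $g$ is real-analytic and $\sigma=0$, then with overwhelming probability*

$$|\hat T-T|\le\exp(-2^{\,n-3m-3}).$$

*Proof.* As in Theorem 1, $|d|\to L$, so $|x'(t_0)|\ge L/2$. The local inverse $\psi$ of $w\mapsto x(t_0+w)-x(t_0)$ is therefore analytic and bounded on a disc of radius independent of $n$, with $|\psi(z)|\asymp|z|$. Whenever the left side is small,

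$$t_i-t_0-q_iT=\psi(z_i). \tag{12}$$

In particular $|z_1|\asymp h$ and $z_2=\tilde O(n^{-3/2})$. If $z_k=0$, then (12) shows that the returned value is exact.

Assume inductively that (12) holds for $i\le k$ and that $0<|z_{i+1}|\le|z_i|/10$ for $1\le i<k$. Dividing (12) by $z_i$ gives

$$T_k-T=[\psi(z)/z]_k\big/[q/z]_k .$$

By Cauchy's formula the numerator has modulus at most $K_0^k$, with $K_0$ constant.

Put $P=|z_1\cdots z_k|$. The last term of $[q/z]_k$ has modulus at least $q_k/(1.13P)$. The $i$-th term, for $i<k$, has modulus at most $10^{\,i-k}q_k/(0.79P)$. Here we used $\prod_{r\ge1}(1+10^{-r})<1.13$ and $\prod_{r\ge1}(1-10^{-r})^2>0.79$. Hence $|[q/z]_k|\ge q_k/(2P)$.

Since $q_{k+1}/q_k$ is bounded, there is a constant $K\ge1$ such that, with $A_k=K^kP$,

$$|T_k-T|\le A_k,\qquad |t_{k+1}-t_0-q_{k+1}T|\le A_k,\qquad |z_{k+1}|\le A_k .$$

As $A_k\le A_2=\tilde O(n^{-3/2})$, the moment $t_{k+1}$ lies in its window and satisfies (12). Also $|z_{k+1}/z_k|\le K(K|z_1|)^{k-1}\le1/10$, which closes the induction.

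Finally, $KA_{k+1}\le(KA_k)^2$ and $KA_2\le1/e$. Thus $A_k\le\exp(-2^{k-2})$, and the last index is $k=n-3m-1$. ∎

## 4. TUBULAR REACTOR WITH RECYCLE

With the kinetics (7) and recycle ratio $f$, the plug-flow model consists of:

- mass balance:
$$\partial_\tau\alpha+\partial_\xi\alpha=(1-f)\phi,$$

- heat balance:
$$\partial_\tau\Theta+\partial_\xi\Theta=(1-f)\phi+\delta(\Theta_H-\Theta),$$

- boundary conditions:
$$(\alpha,\Theta)(\tau,0)=f\,(\alpha,\Theta)(\tau,1).$$

Integration along characteristics shows that the outlet state obeys a recurrence $X(\tau+1)=\mathcal F(X(\tau))$. Each cycle $X_0,\dots,X_{q-1}$ of $\mathcal F$ gives the piecewise constant regime $X(\tau)=X_{\lfloor\tau\rfloor\bmod q}$. Lawnik and Berezowski report such a cycle with $q=8$.

If $q\ge2$ and the conversions on the cycle are distinct, the outlet conversion has the form (1), with jumps. Its period is $q$ residence times. The residence time need not be known. If it is known, $q$ is recovered from $\hat T$ by rounding.

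Let $J$ be the largest modulus of a jump of $g$. For a standard normal $Z$, put

$$c(\rho)=\ln2-E\ln\big(1+e^{\rho Z-\rho^2/2}\big),\qquad C=c(J/\sigma). \tag{13}$$

This is the capacity, in nats, of the Gaussian channel with two input levels $J$ apart. The function $c$ is positive for $\rho>0$. It is nondecreasing, because adding noise cannot increase mutual information.

**Step 3 for a waveform with jumps.** The moments at which one jump recurs form a line $\lambda(j)=A+jS$. The rule searches for this line in

$$Q=\{(A,S):\ s-h/2\le A\le s+3h/2,\ \ |S-\tilde T|\le n^{-5/4}\}.$$

Every line in $Q$ has $\lambda(j_k)\in W_k$. Let $p_0,p_1$ be the normal densities with means $u,v$ and variance $\hat\sigma^2$. Put $w_e=2p_e/(p_0+p_1)$ for $e=0,1$.

1. *Bisection.* Start from the uniform distribution $\Pi$ on $Q$. In slots $k=3m+1,\dots,n-m$, sample at the median $t_k$ of $A+j_kS$ under $\Pi$. Multiply $\Pi$ by $w_1(y_k)$ on $\{A+j_kS\le t_k\}$ and by $w_0(y_k)$ elsewhere. Since $w_0+w_1=2$, the total mass remains 1.

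2. *Candidates.* Draw $\lceil\ell^2\rceil$ independent random pairs of distinct bisection slots. For each pair, form the line through its two points $(j_k,t_k)$. Discard lines outside $Q$.

3. *Duels.* In the last $m$ slots, the first candidate meets the second, the winner meets the third, and so on. A duel lasts $\lceil\ell^2\rceil$ slots. In each of them, sample midway between the two predicted jump moments. A reading nearer to $v$ than to $u$ is a vote for the earlier prediction, and any other reading is a vote for the later one. The majority wins, with ties settled arbitrarily.

The estimate $\hat T$ is the slope of the final winner.

The first part extends Horstein's scheme to a family of lines. Extracting a short list from the queries follows the approach of (Gretta and Price, 2023) for a fixed target. Fitting lines to random pairs comes from (Fischler and Bolles, 1981).

**Theorem 3.** *Let $g$ have jumps, let $\sigma>0$, and fix $T_0\in(0,1)$.*

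*(a) For every $a$ and $T$, the rule above satisfies, with probability tending to one,*

$$|\hat T-T|\le\exp\Big(-\frac{nC}2+\frac{2n}{\sqrt{\ln n}}\Big).$$

*(b) For every $R>C/2$ and every rule,*

$$\inf_{a,\ |T-T_0|\le1/n}P\big(|\hat T-T|\le e^{-nR}\big)\to0 .$$

*This holds even if the rule knows $g$ and $\sigma$ and may place its $n$ samples anywhere in $[0,H]$, in any order, where $H\ge n$ and $\ln H=o(n)$.*

*(c) There is $c_0>0$ such that every passive rule has, for large $n$,*

$$\sup_{a,\ |T-T_0|\le1/n}P\big(|\hat T-T|\ge c_0n^{-2}\big)\ge1/3 .$$

*Proof of (a).* Condition on the events of Lemmas 1 and 2. The grid covers a period, and each grid interval contains at most one jump. The increment of $\bar x_i$ is $O(h)$ across an interval without a jump. Otherwise it equals the jump up to $O(h)$.

Hence $(s,s+h)$ contains a jump of modulus $J$, at some moment $b$, and the present branch is chosen. For $t\in W_k$,

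$$x(t)=\begin{cases}u+O(h),&t<b+j_kT,\\ v+O(h),&t\ge b+j_kT.\end{cases} \tag{14}$$

Put $\varepsilon=\exp(-nC/2+n/\sqrt\ell)$. Call a bisection slot a *hit* if $|t_k-b-j_kT|\le\varepsilon$. Whether a slot is a hit is determined before $y_k$ is read.

*There are many hits.* The rectangle

$$\mathcal B=\{|A-b|\le\varepsilon/2,\ \ |S-T|\le\varepsilon/(2j_n)\}$$

lies in $Q$. Its initial mass is $\varepsilon^2n^{5/4}/(4hj_n)\ge\varepsilon^2$.

In a slot that is not a hit, all of $\mathcal B$ lies on the same side of $t_k$ as the true line. Its mass is then multiplied by $w_e(y_k)$, where $e$ indicates the true side. In a hit, its mass is multiplied by at least $\min(w_0(y_k),w_1(y_k))$. Let $\zeta_k$ be the logarithm of the respective factor.

By (4) and (14), the log-ratio of the wrong density to the right one at $y_k$ is

$$\pm\rho Z_k-\rho^2/2+O(h)(1+|Z_k|),\qquad \rho=J/\sigma .$$

The function $r\mapsto\ln(1+e^r)$ is 1-Lipschitz. So, given the past, $\zeta_k$ has bounded variance. Its mean is $C+O(h)$ outside hits and at least $-K$ in hits, for a constant $K$.

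Let $N_h$ be the number of hits. By Chebyshev's inequality for martingales, with probability tending to one,

$$0\ge\ln\Pi(\mathcal B)\ge2\ln\varepsilon+(n-4m-N_h)(C-O(h))-KN_h-n^{2/3}.$$

The right side is at least $2n/\sqrt\ell-O(n/\ell)-(C+K)N_h$. Therefore $N_h\ge c_1n/\sqrt\ell$ for a constant $c_1>0$.

*One candidate is accurate.* A random pair consists of two hits with probability at least $c_1^2/(2\ell)$. So, with probability tending to one, at least one of the drawn pairs does. Define

$$\operatorname{err}\lambda=\max_{0\le j\le j_n}|\lambda(j)-b-jT| .$$

Linear extrapolation gives

$$|\lambda(j)-b-jT|\le r\ \text{ at two distinct integers of }[0,j_n]\quad\Longrightarrow\quad\operatorname{err}\lambda\le3j_nr. \tag{15}$$

The line through two hits thus has error at most $3j_n\varepsilon$. Its slope is within $2\varepsilon$ of $T$, and it belongs to $Q$.

*Duels lose little.* Consider a duel with $r=\operatorname{err}\lambda\le\operatorname{err}\lambda'$. We claim that the winner has error at most $9j_nr$, except with probability $e^{-c_2\ell^2}$ for some $c_2>0$.

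Only the case $\operatorname{err}\lambda'>9j_nr$ needs proof. By (15), $|\lambda'(j_k)-b-j_kT|>3r$ in all slots of the duel except at most one. In each such slot, the midpoint and $\lambda'(j_k)$ lie strictly on the same side of the true jump. The prediction $\lambda'(j_k)$ also lies on that side of $\lambda(j_k)$. By (14), the vote goes to $\lambda$ with probability at least $P(Z<J/(2\sigma))-o(1)$, which is bounded above $1/2$. The votes are conditionally independent, so Hoeffding's inequality proves the claim.

With probability tending to one, the claim holds in all duels. The final winner then has error at most

$$3j_n\varepsilon\,(9j_n)^{\lceil\ell^2\rceil}=\varepsilon\,e^{O(\ell^3)} .$$

Its slope differs from $T$ by at most twice this amount, which proves (a).

*Proof of (b).* Put $r=1/(nH)$. Let $\theta=(a,T)$ be uniform on the parallelogram

$$\mathcal P=\{|a|\le r,\ \ |a+T-T_0|\le r\},\qquad |\mathcal P|=4r^2 .$$

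It suffices to show that the success probability, averaged over $\theta$, tends to zero.

*Reduction to two levels.* For fixed $t\in[0,H]$, the phase $(t-a)/T$ ranges over an interval of length $O(1/n)$ as $\theta$ ranges over $\mathcal P$. This interval contains at most one jump point $p$ of $g$, and $|p|\le H'$ with $1\le H'=O(H)$.

If it contains one, replace $x(t)$ by $g(p-)$ when $t<a+pT$ and by $g(p)$ otherwise. If it contains none, replace $x(t)$ by $g(t/T_0)$. Each mean changes by $O(1/n)$. By the chain rule, the Kullback–Leibler divergence between the original and modified laws of the data is $O(1/n)$. By Pinsker's inequality we may work in the modified model.

*The likelihood is not too large.* Each reading now has one of two densities, determined by its moment, whose means differ by at most $J$. Let $P_*$ be the law under which each reading is drawn from the equal mixture of its two densities. Put $\mathcal L(\theta)=dP_\theta/dP_*$.

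Under $P_\theta$, the increments of $\ln\mathcal L(\theta)$ have conditional means at most $C$, by (13), and bounded conditional variances. With $M=\exp(nC+n^{2/3})$, Chebyshev's inequality gives, uniformly in $\theta$,

$$P_\theta(\mathcal L(\theta)>M)=O(n^{-1/3}).$$

*The period cannot be learnt without the phase.* Fix the data. At most $n$ lines $a+pT=t_k$ cut $\mathcal P$ into at most $(n+1)^2$ convex cells. On each cell $\mathcal C$, the likelihood has a constant value $\mathcal L_{\mathcal C}$.

Every side of a cell has the form $a+pT=\text{const}$ with $|p|\le H'$. The length of the section of $\mathcal C$ at fixed $T$, extended by zero, is therefore a $2H'$-Lipschitz function of $T$. Its integral is the area $|\mathcal C|$, so its maximum is at most $\sqrt{2H'|\mathcal C|}$. Hence the part of $\mathcal C$ where $|T-\hat T|\le e^{-nR}$ has area at most $2e^{-nR}\sqrt{2H'|\mathcal C|}$.

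After changing measure to $P_*$, the averaged success probability is at most

$$o(1)+\frac{2e^{-nR}\sqrt{2H'}}{|\mathcal P|}\ E_*\sum_{\mathcal C:\ \mathcal L_{\mathcal C}\le M}\mathcal L_{\mathcal C}\sqrt{|\mathcal C|}. \tag{16}$$

By the Cauchy–Schwarz inequality, the sum is at most $\sqrt M\,(n+1)\big(\int_{\mathcal P}\mathcal L\big)^{1/2}$. Also $E_*\int_{\mathcal P}\mathcal L=|\mathcal P|$. By Jensen's inequality, (16) is at most

$$o(1)+2(n+1)\,e^{-nR}\sqrt{2H'M/|\mathcal P|}=o(1)+e^{-n(R-C/2)+o(n)},$$

which tends to zero.

*Proof of (c).* Use the signals (9), with $\omega$ uniform on $[0,1]$ and revealed to the estimator. Compare the periods $T_0$ and $T_0+2c_0n^{-2}$. At every moment in $[0,n]$, their phases differ by $O(c_0/n)$.

Since $g$ has bounded variation, $\int_0^1(g(\omega+r)-g(\omega))^2d\omega=O(|r|)$. For a passive rule, the Kullback–Leibler divergence between the two laws is therefore $O(c_0)$. For small $c_0$, their total variation distance is at most $1/3$. The two probabilities of an error of at least $c_0n^{-2}$ then sum to at least $2/3$. One of them is at least $1/3$ for some $\omega$. ∎

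## 5. SUMMARY

One causal rule, taking one sample per slot, identifies the least period of any piecewise Lipschitz oscillation from noisy readings. For continuous waveforms, including those of the tank reactor, it attains the exact local minimax constant, which is set by the largest slope. For waveforms with jumps, including those of the tubular reactor with recycle, it attains the exact error exponent $C/2$. Passive sampling has a polynomial error in that case. For exact readings of an analytic waveform, a variant has doubly exponential accuracy, for which no optimality is claimed.

The results are asymptotic, and $n$ is fixed in advance. They assume a strictly periodic signal and exact timing, and Theorem 3 assumes the sharp fronts of ideal plug flow. The tuning parameters were chosen to simplify the proofs, and no numerical tests were made.

## SYMBOLS

| | |
|---|---|
| $a$ | time shift of the waveform |
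| $C$ | capacity associated with the largest jump, Eq. (13) |
| $Da$ | Damköhler number |
| $f$ | recycle ratio |
| $g$ | waveform of period 1 |
| $J$ | largest jump of $g$ |
| $n$, $n_r$ | number of samples, order of reaction |
| $t_k$, $y_k$ | sampling moment, reading |
| $T$, $\tilde T$, $\hat T$ | period, preliminary estimate, final estimate |

*Greek symbols*

| | |
|---|---|
| $\alpha$ | conversion degree |
| $\beta$, $\gamma$, $\delta$ | dimensionless adiabatic temperature rise, activation energy, heat exchange coefficient |
| $\Theta$, $\Theta_H$ | dimensionless temperatures of the reactor and the coolant |
| $\Lambda$ | largest slope of $g$ |
| $\sigma$ | standard deviation of the noise |
| $\tau$, $\xi$ | dimensionless time and position |
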